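\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\PP{\mathcal P}
\def\d{{\rm d}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\one{\mathbf 1}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Large deviations without moment conditions]{Large deviations for geometric functionals without moment conditions in sparse, critical and dense regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

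\begin{document}

\begin{abstract}
We study geometric functionals of a Poisson point process on a large $d$-dimensional torus. In the critical regime, every functional of finite range satisfies a full large deviation principle, without any moment, sign, monotonicity or sprinkling condition. The same holds for geometrically stabilizing functionals once macroscopic empty balls are excluded. The entropy formula for lower tails, proved by Hirsch and Willhalm under sprinkling conditions, is false in this generality. For nonnegative scores of finite range, it holds under a stretched exponential moment of order $1-1/d$, and this order is optimal. A formula that remains valid is obtained by minimizing over Delone processes only. In the sparse and dense regimes, we derive lower large deviations from locality and convergence in distribution alone.
\end{abstract}

\maketitle

\section{Introduction}
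Many basic statistics of spatial random networks, such as subgraph counts or power-weighted edge lengths, lack the exponential moments required by the large deviation theory for point processes \cite{GZ,SY}. Their upper tails are often governed by condensation \cite{CH,HWup}, whereas their lower tails still decay at volume speed. Hirsch, Jahnel and T\'obi\'as \cite{HJT} determined such lower tails under monotonicity and growth conditions by a sprinkling argument. Hirsch and Willhalm \cite{HW} refined this method and applied it in the sparse, critical and dense regimes.

In the critical regime, \cite[Theorem 2]{HW} concerns the spatial average $H_n$ of a score $\xi\ge0$ over a torus of volume $n$. It states that, for $a>0$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log\P(H_n\le a)&\le-\inf\{h(\Q)\colon\Q[\xi]\le a\},\label{old_upper}\\
\liminf_{n\to\infty}\frac1n\log\P(H_n< a)&\ge-\inf\{h(\Q)\colon\Q[\xi]< a\},\label{old_lower}
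\end{align}
where $\Q$ ranges over stationary point processes and $h$ is the specific relative entropy. The bound \eqref{old_upper} holds whenever $\xi$ is an increasing limit of bounded scores of finite range. The bound \eqref{old_lower} rests on three conditions on a sprinkling strategy, which has to be designed anew for each functional. In the sparse regime, \cite{HW} assumes that components of bounded size have bounded scores, and in the dense regime it treats one specific functional.

It is natural to ask what remains true without these assumptions. We give the following answers.
\begin{enumerate}
\item In the critical regime, a large deviation principle with a convex rate function holds for every score of finite range, and it covers both tails. For scores that stabilize on the scale of the largest empty ball, the only obstruction comes from empty balls of macroscopic size. For lower tails, we remove it in several examples, including undirected and mutual $k$-nearest neighbor graphs and contact distances with every power $\alpha>0$.
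\item The bound \eqref{old_lower} can fail even for scores of finite range, and we determine the exact order of stretched exponential moments that guarantees it. For scores that are bounded on Delone sets, the true rate is the infimum of $h$ over Delone processes.
\item In the sparse and dense regimes, a single theorem without boundedness assumptions replaces \cite[Theorems 1 and 3]{HW} and applies to general functionals.
\end{enumerate}
The main idea in the critical regime is to unwrap the torus by Markov extensions, one coordinate at a time. This preserves all local marginals, so that scores never have to be compared before and after a truncation.

Section \ref{sec_model} introduces the model, states the theorems and relates them to earlier work. Section \ref{sec_examples} contains examples. Sections \ref{sec_critical}, \ref{sec_entropy} and \ref{sec_rare} prove the three theorems.

\section{Model}\label{sec_model}
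Let $d\ge1$, $L:=n^{1/d}$ and $\T_n:=\R^d/L\Z^d$, and let $\PP_n$ be a Poisson point process of intensity one on $\T_n$. This is the model of \cite{HW}, dilated by the factor $L$. We identify configurations on $\T_n$ with their periodic lifts, which belong to the space $\mathbf N$ of locally finite subsets of $\R^d$. We write $\PP$ for a Poisson point process of intensity one on $\R^d$, $\vp(A)$ for the number of points of $\vp$ in $A$, $B_r(x)$ for a closed ball, $\kappa_d$ for the volume of $B_1(0)$, and $\Lambda_r:=[0,r)^d$. The letter $C$ denotes constants that may change from line to line.

If $\nu$ is a law on the configurations in a bounded set or in $\T_n$, then $\nu[f]:=\int f\d\nu$, and $D(\nu)$ is the relative entropy of $\nu$ with respect to the Poisson law on the same set. Besides the convexity of $D$ and the chain rule, we use the standard inequalities
\begin{equation}\label{entropy_ineq}
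\nu[f]\le D(\nu)+\log\E[e^f],\qquad -\log\P(E)\le D\big(\nu(\,\cdot\mid E)\big)\le\frac{D(\nu)+\log2}{\nu(E)}.
\end{equation}
For a stationary law $\Q$ on $\mathbf N$, the limit $h(\Q):=\lim_{r\to\infty}r^{-d}D(\Q|_{\Lambda_r})\in[0,\infty]$ exists \cite{GZ}.

\subsection{Critical regime}
The radius of the largest hole of $\vp\in\mathbf N$ is
$$\hol(\vp):=\sup_{x\in\R^d}\dist(x,\vp).$$
A \emph{score} is a measurable map $\xi\colon\mathbf N\to[-\infty,\infty]$ such that $x\mapsto\xi(\vp-x)$ is locally integrable whenever $\hol(\vp)<\infty$. We study
\begin{equation}\label{functional}
H_n:=H_n(\PP_n):=\frac1n\int_{\T_n}\xi(\PP_n-x)\,\d x.
\end{equation}
Sums over the points are included. Indeed, for a real-valued vertex score $\xi^o$, the choice $\xi(\vp):=\sum_{y\in\vp\cap\Lambda_1}\xi^o(\vp-y)$ gives $H_n=\frac1n\sum_{X\in\PP_n}\xi^o(\PP_n-X)$, and $\Q[\xi]$ is the integral of $\xi^o$ with respect to the Palm measure of $\Q$. Thus \eqref{functional} covers both representations used in \cite{HW}.

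We consider three conditions, of which only the first is a standing assumption.
\begin{enumerate}
\item The score stabilizes on the scale of the largest hole. That is, there is $c\ge1$ such that for all $s\ge1$,
\begin{equation}\label{STA}\tag{\textbf{STA}}
\xi(\vp)=\xi(\psi)\quad\text{if }\hol(\vp),\hol(\psi)\le s\text{ and }\vp\cap B_{cs}(0)=\psi\cap B_{cs}(0).
\end{equation}
\item Let $\mathcal D_M$ be the set of $\vp\in\mathbf N$ with $\hol(\vp)\le M$ whose points have mutual distances at least $1/M$. The second condition is
\begin{equation}\label{DEL}\tag{\textbf{DEL}}
\sup_{\vp\in\mathcal D_M}|\xi(\vp)|<\infty\quad\text{for every }M\ge1.
\end{equation}
\item Macroscopic holes can be filled with boundedly many points. That is, for all $a\in\R$ and $\e>0$ there are $j_0\in\N$ and $v>0$ such that, for large $n$, every configuration $\vp$ on $\T_n$ with $H_n(\vp)\le a$ satisfies
\begin{equation}\label{FIL}\tag{\textbf{FIL}}
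\sum_{j=0}^{j_0}\Leb\big\{y\in\T_n^j\colon H_n(\vp\cup y)\le a+\e,\ \hol(\vp\cup y)\le\e L\big\}\ge v.
\end{equation}
The term $j=0$ is the indicator that $\vp$ itself satisfies the two inequalities.
\end{enumerate}
Conditions \eqref{STA} and \eqref{DEL} pass from $\xi^o$ to $\xi$. A score has \emph{finite range} if $\xi(\vp)=\xi(\vp\cap B_r(0))$ for some $r$ and all $\vp$, which implies \eqref{STA}. A \emph{Delone process} is a stationary law $\Q$ with $\Q(\mathcal D_M)=1$ for some $M$.

\begin{theorem}[Large deviations in the critical regime]\label{thm_critical}
Assume \eqref{STA} and put $C_0:=16\sqrt d\,c$. There is a convex and lower semicontinuous function $I\colon\R\to[0,\infty]$ with the following properties.
\begin{itemize}
\item[a)] For every open $G\subseteq\R$ and every sequence $s_n\to\infty$,
$$\liminf_{n\to\infty}\frac1n\log\P\big(H_n\in G,\ \hol(\PP_n)\le s_n\big)\ge-\inf_GI.$$
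\item[b)] For every Borel set $F\subseteq\R$, every $n$ and every $1\le s<L/C_0$,
$$\P\big(H_n\in F,\ \hol(\PP_n)\le s\big)\le2\exp\big(-(L-C_0s)^d\inf_FI\big).$$
\item[c)] If \eqref{FIL} holds, then $\limsup_{n}\frac1n\log\P(H_n\le a)\le-\inf_{b\le a}I(b)$ for all $a\in\R$.
\item[d)] If $\xi$ has finite range, then $(H_n)_n$ satisfies the large deviation principle on $\R$ with speed $n$ and rate function $I$, without any further assumption.
\item[e)] If \eqref{DEL} holds, then $I(a)=\lim_{\delta\downarrow0}\inf\{h(\Q)\colon\Q\text{ Delone},\ |\Q[\xi]-a|<\delta\}$.
\end{itemize}
\end{theorem}

As in Cram\'er's theorem, $I$ need not have compact level sets. If $(\log n)^{1/d}\ll s_n\ll L$, then $\P(\hol(\PP_n)\le s_n)\to1$, and a) and b) give a full large deviation principle conditionally on this event. If all three conditions hold, then by convexity,
\begin{equation}\label{delone_formula}
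\lim_{n\to\infty}\frac1n\log\P(H_n\le a)=-\inf\{h(\Q)\colon\Q\text{ Delone},\ \Q[\xi]<a\}
\end{equation}
for every $a$, except possibly the left endpoint of $\{I<\infty\}$.

\begin{remark}\label{rem_holes}
Some condition on macroscopic holes is needed in c), even for bounded scores. Let $t$ be the distance from the point of $\vp$ closest to the origin to its own nearest neighbor, with ties broken lexicographically. Put $\xi(\vp):=0$ if $t$ exists and $t^d$ is an even integer, and $\xi(\vp):=1$ otherwise. Then \eqref{STA} and \eqref{DEL} hold. Almost surely, $t^d$ can be an integer only when the nearest neighbor is a periodic copy of the point itself, in which case $t^d=n$. Hence, $\P(H_n\le1/2)$ vanishes for odd $n$, whereas for even $n$ it is at least $\P(\PP_n(\T_n)=1)=ne^{-n}$.
\end{remark}

For $\xi\ge0$, we say that the \emph{entropy formula} holds if the rate is the one in \cite{HW}, that is,
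\begin{equation}\label{ENT}
\inf_{b<a}I(b)=\inf\{h(\Q)\colon\Q\text{ stationary},\ \Q[\xi]<a\}\qquad\text{for all }a>0.
\end{equation}
By Theorem \ref{thm_critical} a), this implies \eqref{old_lower}. Put $\Xi:=\int_{\Lambda_1}\xi(\PP-x)\d x$.

\begin{theorem}[Sharp moment threshold for the entropy formula]\label{thm_entropy}\leavevmode
\begin{itemize}
\item[a)] Let $\xi\ge0$ have finite range. If $\E[\exp(\lambda\,\Xi^{1-1/d})]<\infty$ for some $\lambda>0$, then the entropy formula holds. For $d=1$, it always holds.
\item[b)] Let $d\ge2$ and $0<\gamma<1-1/d$. There is a score $\xi\ge0$ of finite range that satisfies \eqref{DEL} and $\E[\exp(\lambda\,\Xi^\gamma)]<\infty$ for all $\lambda>0$, such that for every $a\in(0,1]$,
$$\P(H_n<a)=0\ \text{ for all }n,\qquad\text{but}\qquad\inf\{h(\Q)\colon\Q[\xi]<a\}<\infty.$$
In particular, \eqref{old_lower} fails.
\end{itemize}
\end{theorem}

\subsection{Sparse and dense regimes}
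In these regimes, the number of contributions to the functional is of some order $\rho_n\to\infty$. We put $q:=\lfloor\rho_n^{1/d}\rfloor$, divide $\T_n$ into $q^d$ congruent cubes $W_z$, and consider
$$H_n:=\frac1{\rho_n}\sum_zS_z,$$
where $S_z\in[0,\infty]$ is any measurable functional of $\PP_n$, to be thought of as the total score in $W_z$. We suppress the dependence on $n$ and impose two conditions.
\begin{enumerate}
\item There are identically distributed variables $Z_z\in[0,\infty]$, determined by $\PP_n\cap W_z$, and events $A_z$, determined by $\PP_n$ in $W_z$ and the cubes touching it, such that
\begin{equation}\label{LOC}\tag{\textbf{LOC}}
S_z=Z_z\text{ outside }A_z\qquad\text{and}\qquad p_n:=\max_z\P(A_z)\to0.
\end{equation}
\item There is a variable $Z$ with $\P(Z<\infty)>0$ such that
\begin{equation}\label{LIM}\tag{\textbf{LIM}}
Z_0\to Z\quad\text{in distribution on }[0,\infty].
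\end{equation}
\end{enumerate}

\begin{theorem}[Lower large deviations in the sparse and dense regimes]\label{thm_rare}
Assume \eqref{LOC} and \eqref{LIM}. Let $\Psi(\theta):=-\log\E[e^{-\theta Z}]$ and $J(a):=\sup_{\theta>0}(\Psi(\theta)-\theta a)$. Then,
\begin{align*}
\limsup_{n\to\infty}\rho_n^{-1}\log\P(H_n\le a)&\le-J(a)\qquad\text{for all }a\in\R,\\
\liminf_{n\to\infty}\rho_n^{-1}\log\P(H_n< a)&\ge-J(a)\qquad\text{for all }a\ne\essinf Z.
\end{align*}
Suppose that $Z$ is compound Poisson, i.e., for a finite measure $\tau$ on $(0,\infty]$,
\begin{equation}\label{compound}
\Psi(\theta)=\int(1-e^{-\theta x})\,\tau(\d x).
\end{equation}
Then, $J(a)$ is the infimum of $\int(u\log u-u+1)\d\tau$ over all $u\ge0$ with $\int xu(x)\tau(\d x)\le a$. For $a>0$, the constraint may be made strict.
\end{theorem}

The last expression is the relative entropy form of the rate used in \cite[Theorems 1 and 3]{HW}.

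\subsection{Outline}
We now describe how these results relate to the literature.
\begin{enumerate}
\item \emph{Critical regime:} The proofs in \cite{HJT,HW}, and those for canonical Gibbs measures in \cite{HP}, reduce the problem to the bounded local case of \cite{GZ}. By Theorem \ref{thm_entropy} b), the rate obtained in this way can be wrong. We define $I$ directly, in the Ruelle--Lanford style familiar from Cram\'er's theory, see \cite{CP}. Markov extension in one dimension is classical; see \cite{GKLS} for the extension problem in general. The safe configurations of Section \ref{sec_critical} adapt the thresholds on conditional probabilities that \cite{HW} uses in the dense regime. The counterexample builds on the existence of stationary vector fields with positive divergence, shown by Tsirelson \cite{Ts} following an idea of Weiss. Condition \eqref{STA} holds in all critical examples of \cite{HJT,HW}, but it differs from the abstract stabilization condition used there. Hence, Theorem \ref{thm_critical} does not formally contain \cite[Theorem 2]{HW}.
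\item \emph{Sparse regime:} Components of a fixed size are treated in \cite{HO1} under exponential moments, and lower tails for components of all sizes in \cite{HW} under a boundedness condition. Corollary \ref{cor_sparse} needs neither.
\item \emph{Dense regime:} Large deviation principles are known for the empirical measure of large $k$-nearest neighbor balls \cite{HKO} and for component counts \cite{HO2}, while \cite{HW} gives the lower tail of the total excess volume of these balls. We take the division into $\rho_n$ cubes from these papers and replace their resampling and moment estimates by a tilting argument and the Lov\'asz local lemma.
\end{enumerate}

\section{Examples}\label{sec_examples}
\subsection{Functionals for critical spatial random networks}
To check \eqref{FIL}, let $\mathcal N_t(\vp)$, for $t\le L$, be a maximal $t$-separated subset of $\{x\in\T_n\colon\dist(x,\vp)>t\}$. It has at most $C(L/t)^d$ elements. After adding at least one point in $B_1(y)$ for each $y\in\mathcal N_t(\vp)$, the largest hole has radius at most $t+1$. We may always assume $\e<1$.

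\subsubsection{Scores of finite range}\label{ex_finite}
Theorem \ref{thm_critical} d) applies, for instance, to induced subgraph counts, to the Euler characteristic of \v Cech and Vietoris--Rips complexes, and to sums of an arbitrary real function of the edge lengths of the random geometric graph.

Every score of finite range $r$ satisfies \eqref{FIL}. Take $t=\e L/2$ and add one point anywhere in $B_1(y)$ for each $y\in\mathcal N_t(\vp)$. For large $n$, each new point is at distance more than $2r$ from all other points. It therefore changes $nH_n$ by the finite constant $\int(\xi(\{-x\})-\xi(\emptyset))\d x$, and there are at most $C\e^{-d}$ new points.

\subsubsection{Power-weighted edge lengths of $k$-nearest neighbor graphs}
Let $\alpha>0$ and let $nH_n$ be the sum of $|e|^\alpha$ over the edges, modulo $L\Z^d$, of the directed, undirected or mutual $k$-nearest neighbor graph. Ties are broken lexicographically. Write $R_k(x,\vp)$ for the distance from $x$ to its $k$th neighbor. Since $R_k\le C\hol(\vp)$, conditions \eqref{STA} and \eqref{DEL} hold.

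For \eqref{FIL}, let $t_i:=2^{-i}\e L$ for $1\le i\le i_0$, with $i_0$ chosen below. For $t=t_i$, add $k+1$ points anywhere in $B_1(y)$ for each $y\in\mathcal N_t(\vp)$. For large $n$, the new points choose their neighbors in their own cluster, and these edges contribute $O(1)$ to $nH_n$. In the directed graph, the edges leaving old points can only become shorter. In the mutual graph, no further edge is created. In the undirected graph, every further new edge is chosen by an old point $x$ with $R_k(x,\vp)\ge t/2$ and has length at most $Ct$. These edges thus contribute at most $Ct^\alpha\#\{x\in\vp\colon R_k(x,\vp)\ge t/2\}$. Now,
$$\sum_{i\le i_0}t_i^\alpha\,\#\{x\in\vp\colon R_k(x,\vp)\ge t_i/2\}\le C\sum_{x\in\vp}R_k(x,\vp)^\alpha\le2CnH_n(\vp)\le2Can.$$
For some $i$, their contribution is therefore at most $Can/i_0$, which is below $\e n/2$ for a suitable $i_0=i_0(a,\e)$. This proves \eqref{FIL}, so \eqref{delone_formula} holds for all three graphs and all $\alpha>0$. The range $\alpha<d$ is treated in \cite{HJT}, and the directed graph in \cite{HW}.

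\subsubsection{Spherical contact distances}
Let $\xi(\vp):=f(\dist(0,\vp))$, where $f\ge0$ is measurable and locally bounded, and $f(t)\to\infty=:f(\infty)$ as $t\to\infty$. Conditions \eqref{STA} and \eqref{DEL} are clear. If $\hol(\vp)>\e L$, then $H_n(\vp)\ge\kappa_d(\e/2)^d\inf_{t\ge\e L/2}f(t)$, which tends to infinity. Thus, \eqref{FIL} holds with $j=0$. The case $f(t)=t^\alpha$ with $\alpha>d$ is treated in \cite{HW}.

For power weights, the restriction to Delone processes can be dropped in the following cases, as we prove in Section \ref{sec_entropy}.

\begin{proposition}[Entropy formula for all powers]\label{prop_powers}
For every $\alpha>0$, the entropy formula holds for the directed and the undirected $k$-nearest neighbor graph, and for contact distances with $f(t)=t^\alpha$.
\end{proposition}

\subsubsection{Delaunay and Voronoi tessellations}
If $\hol(\vp)\le s$, then the Voronoi cell of $x\in\vp$ and the Delaunay, Gabriel and relative neighborhood edges at $x$ are determined by $\vp\cap B_{2s}(x)$. Here, two points form a Delaunay edge if they lie on a sphere with no point of $\vp$ inside. Hence, parts a) and b) of Theorem \ref{thm_critical} apply to every measurable real function of these objects.

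Let $\alpha>d$ and let $nH_n$ be the sum of the $\alpha$th powers of the Delaunay edge lengths, or of the Voronoi cell diameters. The empty configuration has no tessellation, and we put $\xi(\emptyset):=\infty$. The Delaunay cell and the Voronoi cell containing $x\in\R^d$ both have diameter at least $\dist(x,\vp)$. Thus, $H_n(\vp)\le a$ implies $\hol(\vp)\le(an)^{1/\alpha}=o(L)$. So \eqref{FIL} holds, as does \eqref{DEL}, and \eqref{delone_formula} follows. We do not know whether macroscopic holes are negligible for Delaunay edges with $\alpha\le d$ or for the Gabriel graph.

\subsection{Functionals for sparse and dense spatial random networks}
The following two corollaries are proved in Section \ref{sec_rare}.

\subsubsection{Components of the sparse random geometric graph}
Fix $k_0\ge1$ and a connectivity radius $u_n\to0$ such that $\rho_n:=nu_n^{d(k_0-1)}\to\infty$. Let $\rho_nH_n$ be the sum of measurable weights $w_n(\vp)\in[0,\infty]$ over the connected components $\vp$ of the geometric graph on $\PP_n$. We assume that $w_n(\vp)=0$ if $\#\vp<k_0$. If $\#\vp=k_0$ and $\dist(\vp,\partial\Lambda_L)>u_n$, we assume that $w_n(\vp)=w(\vp/u_n)$ for a fixed measurable, translation-invariant function $w$. All other weights are arbitrary.

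\begin{corollary}[Sparse regime]\label{cor_sparse}
The conclusions of Theorem \ref{thm_rare} hold with \eqref{compound} and
$$\tau(A):=\frac1{k_0!}\Leb\big\{y\in(\R^d)^{k_0-1}\colon\{0\}\cup y\text{ is connected at radius }1,\ w(\{0\}\cup y)\in A\big\}.$$
\end{corollary}

This removes the boundedness and positivity conditions from \cite[Theorem 1]{HW}. For example, all components with more than $k_0$ points may have infinite weight.

\subsubsection{Large $k$-nearest neighbor balls}
Let $a_n\to\infty$ with $\rho_n:=na_n^{k-1}e^{-a_n}\to\infty$. Let $f\colon\R\to[0,\infty]$ be any measurable function that vanishes on $(-\infty,s_0)$ for some $s_0\in\R$, and put
$$H_n:=\frac1{\rho_n}\sum_{X\in\PP_n}f\big(\kappa_dR_k(X,\PP_n)^d-a_n\big).$$

\begin{corollary}[Dense regime]\label{cor_dense}
The conclusions of Theorem \ref{thm_rare} hold with \eqref{compound} and $\tau(A):=\frac1{(k-1)!}\int\one\{f(x)\in A\}e^{-x}\d x$.
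\end{corollary}

The choice $f(x)=(x-s_0)_+$ gives \cite[Theorem 3]{HW}, with the explicit rate $J(a)=(\sqrt\lambda-\sqrt a)_+^2$ for $a\ge0$, where $\lambda:=e^{-s_0}/(k-1)!$.

\section{Proof of Theorem \ref{thm_critical} (critical)}\label{sec_critical}
We define
\begin{equation}\label{def_I}
I(a):=\sup_{\delta>0}\ \inf_{s\ge1}\ \limsup_{n\to\infty}\ -\frac1n\log\P\big(|H_n-a|<\delta,\ \hol(\PP_n)\le s\big).
\end{equation}
Lower semicontinuity and part a) are immediate from this definition. The main task is to show that any behavior seen on one torus can be reproduced on all much larger tori at almost the same cost per volume. To this end, we unwrap a law on the given torus to a law on a large block, and then glue independent blocks together.

Fix $s\ge1$ and $\ell\ge\ell_0:=4\sqrt d\,cs$, and put $s':=3\sqrt d\,s$. We use product grids on $\R^d$ or on a torus whose \emph{cells} are half-open boxes with side lengths in $[\ell,2\ell)$. A cell is \emph{regular} if it is a cube of side $\ell$, and an \emph{$N$-block} is a cube consisting of $N^d$ regular cells. A \emph{window} $V$ consists of a central cell and its $3^d-1$ neighbors.

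A configuration in a cell is \emph{full} if every point of the cell is within distance $s'$ of it. If all cells are full, then $\hol\le s'$. Conversely, if $\hol(\vp)\le s$, then $\vp$ is full in every cell, because each point of a cell is within distance $2\sqrt d\,s$ of the center of a ball of radius $s$ contained in the cell. For a configuration $\omega$ that is full in all cells of a window $V$, put
$$Y_V(\omega):=\int_{\text{central cell of }V}\xi(\vp-x)\,\d x\in\R,$$
where $\vp$ is any configuration with $\hol(\vp)\le s'$ that agrees with $\omega$ on $V$, for example $\omega\cup(\Z^d\setminus V)$. Since $cs'<\ell$, condition \eqref{STA} shows that the choice of $\vp$ is irrelevant. In particular, $nH_n=\sum_VY_V$ if all cells of $\T_n$ are full.

Let $\pi$ be the law under which the cells carry independent Poisson configurations, each conditioned to be full. For a set of cells $S\subseteq V$, we write $\pi(\,\cdot\mid\omega_S)$ for integration over the cells in $V\setminus S$, with $\omega$ fixed on $S$. Let $\eta:=(2\cdot3^d\cdot2^{3^d})^{-1}$. A configuration $\omega$ on a set $U$ of cells is \emph{$K$-safe} if it is full in each of them and
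\begin{equation}\label{safe}
\pi\big(|Y_V|>K\mid\omega_S\big)<\eta^{\#(V\setminus S)}\qquad\text{for all windows }V\text{ and all }S\subseteq V\cap U.
\end{equation}
For $S=V$, this says that $|Y_V(\omega)|\le K$. Since $Y_V$ is finite, every full configuration on a given torus is $K$-safe for all large $K$.

\begin{lemma}[Safe configurations can be extended]\label{lem_safe}
There are $K_0<\infty$ and $p_0>0$, depending only on $\xi,s,\ell$, such that the following holds for $K\ge K_0$. Condition \eqref{safe} is satisfied for $S=\emptyset$. Moreover, if a $K$-safe configuration is extended by a Poisson sample in one further cell, the result is $K$-safe with probability at least $p_0$.
\end{lemma}

This allows us to fill the corridors between blocks while keeping all scores under control.

\begin{lemma}[Gluing of safe blocks]\label{lem_glue}
Let $K\ge K_0$ and $a\in\R$. For each $N\ge3$, let $\nu_N$ be a law on the $K$-safe configurations of an $N$-block such that $\nu_N[Y_V]=\ell^da$ for every window $V$ in the block. Then, $I(a)\le\liminf_{N\to\infty}D(\nu_N)/(N\ell)^d$.
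\end{lemma}

The next lemma supplies such laws.

\begin{lemma}[Unwrapping the torus]\label{lem_unwrap}
Let $L=m\ell$ with an integer $m\ge3$, and let $\mu$ be a law on the configurations in $\T_n$ that is invariant under shifts by $\ell\Z^d$. For every $N\ge3$, there is a law $\nu_N$ on an $N$-block under which each window in the block has the same law as a window under $\mu$, and
$$D(\nu_N)\le\Big(\frac N{m-2}\Big)^dD(\mu).$$
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{thm_critical}]
Let $L>C_0s=4\ell_0$, and choose $m:=\lfloor L/\ell_0\rfloor$ and $\ell:=L/m\in[\ell_0,2\ell_0)$. Call a law $\mu$ on $\T_n$ \emph{admissible} if it is invariant under $\ell\Z^d$ and concentrated on $K$-safe configurations for some $K\ge K_0$. Its unwrapped laws $\nu_N$ are then concentrated on $K$-safe configurations as well. Indeed, the intersection of any window with the block lies in a window inside the block, so each condition in \eqref{safe} concerns a marginal that $\nu_N$ shares with $\mu$. Moreover, $\nu_N[Y_V]=\mu[Y_V]=\ell^d\mu[H_n]$. Lemmas \ref{lem_glue} and \ref{lem_unwrap} give the key inequality
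\begin{equation}\label{key}
I(\mu[H_n])\le\frac{D(\mu)}{(L-2\ell)^d}\le\frac{D(\mu)}{(L-C_0s)^d}\qquad\text{for admissible }\mu.
\end{equation}

\emph{Convexity.} Let $I(a)<\infty$ and $\delta>0$. For all large $s$ and then all large $n$, the event in \eqref{def_I} has probability at least $2e^{-n(I(a)+\delta)}$. Fix such $s$ and $n$. We intersect this event with the event that $\PP_n$ is $K$-safe and $t$-separated. If $K$ is large and $t\in(0,1)$ is small, at least half of the probability remains. The corresponding conditional law $\mu_a$ is admissible, and
\begin{equation}\label{mu_a}
|\mu_a[H_n]-a|<\delta,\qquad D(\mu_a)\le n(I(a)+\delta).
\end{equation}
Given $a_1,a_2$ with finite rate and $\lambda\in(0,1)$, we use the same $s$ and $n$ for both and apply \eqref{key} to $\lambda\mu_{a_1}+(1-\lambda)\mu_{a_2}$. As $D$ is convex, for large $n$ we find a point within distance $\delta$ of $\lambda a_1+(1-\lambda)a_2$ at which $I$ is at most $\lambda I(a_1)+(1-\lambda)I(a_2)+2\delta$. Convexity follows from lower semicontinuity.

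\emph{Part b).} First, let $F$ be an interval and suppose that $E:=\{H_n\in F,\hol(\PP_n)\le s\}$ has positive probability. Let $E_K$ be the intersection of $E$ with the event that $\PP_n$ is $K$-safe, so that $E_K\uparrow E$. For large $K$, the law $\mu:=\P(\,\cdot\mid E_K)$ is admissible, with $\mu[H_n]\in F$ and $D(\mu)=-\log\P(E_K)$. By \eqref{key}, $\P(E)\le\exp(-(L-C_0s)^d\inf_FI)$. For a general $F$ and $0\le u<\inf_FI$, the set $\{I\le u\}$ is a possibly empty interval disjoint from $F$. So $F$ is covered by two intervals on which $I>u$, and b) follows.

\emph{Part c).} Let $E:=\{H_n\le a+\e,\hol(\PP_n)\le\e L\}$ and $N_n:=\PP_n(\T_n)$. By \eqref{FIL} and the multivariate Mecke equation,
$$v\,\P(H_n\le a)\le\sum_{j=0}^{j_0}\E[N_n^j\one_E]\le(j_0+1)\Big(n^{2j_0}\P(E)+\E\big[N_n^{j_0}\one\{N_n>n^2\}\big]\Big).$$
The last expectation decays faster than exponentially in $n$. For $\e<1/C_0$, part b) thus yields
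$$\limsup_{n\to\infty}\frac1n\log\P(H_n\le a)\le-(1-C_0\e)^d\inf_{b\le a+\e}I(b).$$
We let $\e\downarrow0$ and use lower semicontinuity.

\emph{Part d).} The lower bound follows from a). By Section \ref{ex_finite}, part c) applies to $\xi$ and to $-\xi$, which gives the upper bound for closed half-lines. If $F$ is closed and $u<\inf_FI$, then $F$ is covered by two closed half-lines that miss the interval $\{I\le u\}$. This gives the upper bound for $F$.

\emph{Part e).} Fix a fine finite net in the interior of a regular cell, and move its points independently and uniformly within small disjoint balls. This defines a law $\pi^*$ with $D(\pi^*)<\infty$ whose samples are full, uniformly separated and bounded away from the boundary of the cell. A full and $t$-separated configuration on a regular window can be completed by samples of $\pi^*$ to an element of some $\mathcal D_{M'}$ with $\hol\le s'$. By \eqref{DEL}, such configurations satisfy $|Y_V|\le K(t)$ for some finite $K(t)$.

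Let $\Q$ be a Delone process with $\Q(\mathcal D_M)=1$. Take $s:=M$ and $\ell:=\ell_0$, and let $\nu_N$ be the restriction of $\Q$ to an $N$-block. A $1/M$-separated configuration $\omega_S$ has boundedly many points. Hence, the $\pi(\,\cdot\mid\omega_S)$-probability that the window is not $t$-separated tends to $0$ as $t\downarrow0$, uniformly in $\omega_S$. If $t$ makes it smaller than $\eta^{3^d}$, then every $\nu_N$ is concentrated on $K$-safe configurations for $K:=K(t)\vee K_0$. Lemma \ref{lem_glue} gives $I(\Q[\xi])\le h(\Q)$. With lower semicontinuity, this proves ``$\le$'' in e).

Conversely, let $I(a)<\infty$ and $\delta>0$, and unwrap the law $\mu_a$ from \eqref{mu_a}. The samples of $\nu_N$ are full and $t$-separated, because both properties can be checked in windows. Place independent samples of $\nu_N$ on an array of period $(N+1)\ell$, fill the remaining cells independently according to $\pi^*$, and apply a uniform shift from $\Lambda_{(N+1)\ell}$. This gives a stationary law $\Q_N$ on a set $\mathcal D_{M'}$ that does not depend on $N$. Only a fraction $O(1/N)$ of the windows is not contained in a block, so $\Q_N[\xi]\to\mu_a[H_n]$ by \eqref{DEL}. By the convexity of $D$ and its additivity over products,
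$$\limsup_{N\to\infty}h(\Q_N)\le\limsup_{N\to\infty}\frac{D(\nu_N)+CN^{d-1}D(\pi^*)}{(N\ell)^d}\le\frac{n(I(a)+\delta)}{(L-C_0s)^d}.$$
The right-hand side is less than $I(a)+2\delta$ for large $n$, which proves ``$\ge$''.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem_safe}]
Let $\Lambda:=\Lambda_{\lceil6\ell\rceil}$ and $\Phi:=(\PP\cap\Lambda)\cup(\Z^d\setminus\Lambda)$. The variable $T:=\int_\Lambda|\xi(\Phi-x)|\d x$ is finite because $\hol(\Phi)<\infty$. Let $G_0$ be the event that each unit lattice cube in $\Lambda$ contains a point of $\PP$, and put $p_0:=\P(G_0)/2$.

Translate a given window $V$ into $\Lambda$. Let $G_1$ be the event that all cells of $V$ are full, and let $G_2$ be the event that every point outside $V$ is within distance $s'$ of $\Phi\setminus V$. These events are independent, and both contain $G_0$ since $s'\ge2\sqrt d$ and $\ell\ge4$. In particular, a Poisson sample in any cell is full with probability at least $2p_0$. On $G_1\cap G_2$, we have $\hol(\Phi)\le s'$ and thus $|Y_V|\le T$. Hence,
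$$\pi(|Y_V|>K)=\P(|Y_V|>K\mid G_1\cap G_2)\le\P(T>K)/\P(G_0).$$
This is below $\eta^{3^d}$ for all $K\ge K_0$, where $K_0$ does not depend on the shape of $V$.

Now let $\omega$ be $K$-safe on $U$ and let $Q\notin U$ be a cell. Conditioned on being full, the new sample in $Q$ has law $\pi$. The new conditions in \eqref{safe} concern the sets $S\cup\{Q\}$ with $V\ni Q$ and $S\subseteq V\cap U$, and there are at most $3^d2^{3^d}$ of them. By Markov's inequality and \eqref{safe} for $S$, each fails with probability at most $\eta$. So all of them hold with conditional probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_glue}]
Fix $\delta>0$ and $N$, and let $n\to\infty$. Divide each axis of $\T_n$ into $m:=\lfloor L/\ell\rfloor$ intervals, all of length $\ell$ except the last. In this grid, place $k_n:=\lfloor(m-3)/(N+2)\rfloor^d$ many $N$-blocks, separated by two layers of cells from each other and from the irregular cells. No window meets two blocks, and windows that meet a block are regular. Thus, if every block is $K$-safe, so is their union. For large $n$, all but $Cn/N$ cells are centers of windows contained in a block, where $C$ does not depend on $N$.

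Let $E$ be the event that all blocks are $K$-safe and that the sum of $Y_V$ over the windows contained in blocks is within $\delta n/2$ of $k_n(N-2)^d\ell^da$. Under the product law $\nu_N^{\otimes k_n}$, this sum consists of $k_n$ i.i.d.\ bounded terms, so $\nu_N^{\otimes k_n}(E)\to1$. By \eqref{entropy_ineq},
$$\limsup_{n\to\infty}-\frac1n\log\P(E)\le\frac{D(\nu_N)}{(N\ell)^d}.$$
Given a configuration in $E$ on the blocks, reveal the remaining cells one at a time. By Lemma \ref{lem_safe}, the entire torus is $K$-safe with conditional probability at least $p_0^{Cn/N}$. In that case, $\hol(\PP_n)\le s'$ and $|Y_V|\le K$ for all $V$, so that $|H_n-a|\le\delta/2+C(K+|a|)/N$. For large $N$, we obtain
$$\limsup_{n\to\infty}-\frac1n\log\P\big(|H_n-a|<\delta,\ \hol(\PP_n)\le s'\big)\le\frac{D(\nu_N)}{(N\ell)^d}+\frac{C\log(1/p_0)}N.$$
Letting $N\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_unwrap}]
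We may assume $D(\mu)<\infty$, and we begin with one coordinate. Let $(X_1,\dots,X_m)$ take values in a standard Borel space with a reference law $p$, and let its law be invariant under cyclic shifts. Let $\delta_j\ge0$ be the expected relative entropy, with respect to $p$, of the conditional law of $X_j$ given $X_1,\dots,X_{j-1}$. By the chain rule, the relative entropy of the vector with respect to $p^{\otimes m}$ is $D_m:=\delta_1+\dots+\delta_m$. Dropping $X_1$ from the conditioning and using convexity and stationarity gives $\delta_{j+1}\ge\delta_j$. Hence, $(m-2)\delta_3\le D_m$.

Let $(X_1',\dots,X_N')$ be the second-order Markov chain that starts from the law of $(X_1,X_2)$ and whose kernel is the conditional law of $X_3$ given $(X_1,X_2)$. Since $(X_2,X_3)$ has the law of $(X_1,X_2)$, any three consecutive terms have the law of $(X_1,X_2,X_3)$. The relative entropy of the chain is
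$$\delta_1+\delta_2+(N-2)\delta_3\le N\delta_3\le\frac N{m-2}D_m.$$
Its law is determined by that of $(X_1,X_2,X_3)$. So, if the latter is invariant under applying a bimeasurable bijection to all terms, then so is the law of the chain.

Now regard $\mu$ as a law on arrays of cell configurations indexed by $(\Z/m\Z)^d$. Suppose that, for some $0\le i<d$, we have a law on arrays indexed by $\{1,\dots,N\}^i\times(\Z/m\Z)^{d-i}$ that is invariant under shifts of the cyclic coordinates and in which all windows have the same law as under $\mu$. Apply the construction above to the $m$ slices orthogonal to coordinate $i+1$, with $p$ the Poisson law of a slice. Every window lies in three consecutive slices and therefore keeps its law. Invariance in the remaining cyclic coordinates is preserved, and the relative entropy grows by a factor of at most $N/(m-2)$. After $d$ steps, we arrive at $\nu_N$.
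\end{proof}

\section{Proof of Theorem \ref{thm_entropy} (entropy formula)}\label{sec_entropy}
To prove the entropy formula, we cut a cube out of a sample of $\Q$ and place it on the torus. The cut affects $O(L^{d-1})$ cells, and a sum of that many terms with a finite moment of order $1-1/d$ is $o(L^d)$. The following consequence of convexity makes it unnecessary to assume that $\Q$ is ergodic.

\begin{lemma}[Test laws bound the rate]\label{lem_test}
Let $\xi\ge0$ satisfy \eqref{STA} and \eqref{FIL}. If laws $\nu_n$ on $\T_n$ satisfy $\limsup_n\nu_n[H_n]\le a<\infty$ and $\limsup_nD(\nu_n)/n\le u$, then $\inf_{b\le a}I(b)\le u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_test}]
The function $i(b):=\inf_{b'\le b}I(b')$ is convex, nonincreasing, lower semicontinuous, and infinite for $b<0$. Let $\theta>0$. By \eqref{entropy_ineq}, and by Theorem \ref{thm_critical} c) applied on a fine partition of a long interval,
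$$-\theta a-u\le\limsup_{n\to\infty}\frac1n\log\E[e^{-\theta nH_n}]\le-\inf_b\big(\theta b+i(b)\big).$$
By Fenchel duality, $i(a)=\sup_{\theta>0}\inf_b(\theta(b-a)+i(b))\le u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_entropy} a)]
The score is the increasing limit of the bounded scores $\xi\wedge M$ of finite range, so \eqref{old_upper} holds. Together with Theorem \ref{thm_critical} a), this gives ``$\ge$'' in \eqref{ENT}. For the converse, let $h(\Q)<\infty$ and $\Q[\xi]<a$.

Choose an integer $\ell$ larger than the range of $\xi$. Use the grid from the proof of Lemma \ref{lem_glue} with a single $N$-block, where $N:=m-5$. Let $\nu_n$ be given by $\Q$ on the block and by an independent Poisson process elsewhere, so that $D(\nu_n)/n\to h(\Q)$. The integral $Y_V$ of the score over the central cell is now determined by the window $V$ for all configurations. The windows inside the block contribute at most $n\Q[\xi]$ to the mean of $nH_n$. Let $\Sigma_n$ be the sum of $Y_V$ over the other $O(L^{d-1})$ windows. We claim that $\Sigma_n/n\to0$ in $\nu_n$-probability.

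If $V$ misses the block, then $Y_V$ is stochastically dominated by $\Xi':=\int_{\Lambda_{2\ell}}\xi(\PP-x)\d x$. If $V$ meets the block, then by stationarity it has one of finitely many laws, which do not depend on $n$ and have finite relative entropy. For $d=1$, this shows that $\Sigma_n$ is tight. For $d\ge2$, put $\beta:=1-1/d$. By subadditivity of $t\mapsto t^\beta$ and H\"older's inequality, $(\Xi')^\beta$ has a finite exponential moment. By \eqref{entropy_ineq}, $Y_V^\beta$ is integrable under each of the finitely many laws. Therefore, $\e_K:=\sup_{n,V}\nu_n[Y_V^\beta\one\{Y_V>K\}]\to0$ as $K\to\infty$. Summing over the windows in $\Sigma_n$ gives
$$\Sigma_n\le CKL^{d-1}+\Big(\sum_VY_V^\beta\one\{Y_V>K\}\Big)^{1/\beta},$$
and the inner sum has mean at most $C\e_KL^{d-1}=C\e_Kn^\beta$. The claim follows from Markov's inequality.

Choose $\delta_n\to0$ such that $\nu_n(\Sigma_n\le\delta_nn)\to1$, and let $\nu_n'$ be $\nu_n$ conditioned on this event. Then, $\limsup_n\nu_n'[H_n]\le\Q[\xi]$ because $\xi\ge0$, and $\limsup_nD(\nu_n')/n\le h(\Q)$ by \eqref{entropy_ineq}. Lemma \ref{lem_test} gives $\inf_{b<a}I(b)\le h(\Q)$.
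\end{proof}

For the counterexample, we use that a vector field on a torus cannot have divergence one everywhere, whereas a nonintegrable stationary vector field can.

\begin{proof}[Proof of Theorem \ref{thm_entropy} b)]
\emph{Step 1: a stationary flow.} Let $\zeta_1,\dots,\zeta_d$ be independent uniform $2$-adic integers. For $z\in\Z^d$, let $v_i(z)$ be the $2$-adic valuation of $z_i+\zeta_i$. The cubes of level $k\ge0$ are the sets $z+\{0,\dots,2^k-1\}^d$ with $z+\zeta\equiv0\bmod2^k$. They form nested partitions of $\Z^d$. The \emph{hub} of a cube of level $0$ is its only site. The hub of a cube of level $k\ge1$ is its unique site with $v_1=\dots=v_d=k-1$.

From every hub of level $k$, send a flow of size $2^{dk}$ to the hub of the parent cube, along the shortest lattice path that adjusts the coordinates in the order $1,\dots,d$. We call this a path of level $k$. Each parent cube contains $2^d$ such paths, of length at most $C2^k$. A given site therefore lies on a path of level $k$ with probability at most $C2^{-k(d-1)}$. Since $d\ge2$, the highest level $K(z)$ of a path through $z$ is almost surely finite, and
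\begin{equation}\label{tail_K}
\P(K(z)\ge k)\le C2^{-k(d-1)}.
\end{equation}
Let $F_i(z)$ be the net flow from $z-e_i$ to $z$, and $F:=(F_1,\dots,F_d)$. The paths of level $k$ produce the net outflow $m_k(z)-m_{k+1}(z)$ at $z$, where $m_k(z):=2^{dk}\one\{z\text{ is a hub of level }k\}$. This sum telescopes, so
\begin{equation}\label{divergence}
\sum_{i=1}^d\big(F_i(z+e_i)-F_i(z)\big)=1\qquad\text{for all }z\in\Z^d.
\end{equation}
On a path of level $k\ge1$, all but at most one of the $v_i(z)$ belong to $\{k-1,k\}$. Hence, each site lies on paths of at most $2d+1$ levels. With $b:=2^{d+1}(2d+1)$, it follows that $F(z)\in\mathcal V_{K(z)}$, where $\mathcal V_K$ is the set of sums of at most $b$ vectors of the form $\pm2^{dk}e_i$ with $0\le k\le K$.

\emph{Step 2: the score.} The cardinality of $\mathcal V_K$ is polynomial in $K$. We can thus choose greedily an injection $\iota\colon\bigcup_K\mathcal V_K\to\N$ with $2^{d\gamma K}\le\iota(w)\le C2^{d\gamma K}$, where $K$ is the least index with $w\in\mathcal V_K$. Define $g\colon\N\cup\{0\}\to\Z^d$ as $\iota^{-1}$ on the image of $\iota$ and as $0$ elsewhere. Then, $\|g(j)\|_1\le bj^{1/\gamma}$ for all $j$. Put
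$$\xi(\vp):=\Big|1-\sum_{i=1}^d\big(g_i(\vp(e_i+\Lambda_1))-g_i(\vp(\Lambda_1))\big)\Big|.$$
This score has finite range and satisfies \eqref{DEL}. Since $\Xi^\gamma\le C(1+\PP(\Lambda_3))$, the moment condition holds for all $\lambda$. Each difference in the sum integrates to zero over the torus. By the triangle inequality, $H_n\ge1$ for every configuration and every $n$.

\emph{Step 3: a stationary process with small mean score.} Let $j_z:=\iota(F(z))$ and $J_z:=\sum_{\|w-z\|_\infty\le1}j_w$. By \eqref{tail_K} and $d\gamma<d-1$, we have $\E[J_0^p]<\infty$ for some $p>1$. Fix $\e\in(0,1)$ and put $t_z:=\e J_z^{-1/\gamma}$. Given $\zeta$, place $j_z$ independent uniform points in the box $z+\Lambda_{t_z}$, independently for all $z$. Call the result $\Phi$. Its law is invariant under $\Z^d$, so an independent uniform shift from $\Lambda_1$ turns it into a stationary law $\Q$.

Given $\zeta$, the configuration in $z+\Lambda_1$ has relative entropy $1+\log(j_z!)+dj_z\log(1/t_z)$, which is at most $C(\e)J_z^p$. By convexity, $h(\Q)\le C(\e)\E[J_0^p]<\infty$.

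The cube $x+\Lambda_1$ contains exactly one site $\lceil x\rceil$. Consider the reading error
$$\Delta(x):=\big\|g(\Phi(x+\Lambda_1))-F(\lceil x\rceil)\big\|_1.$$
By \eqref{divergence}, $\xi(\Phi-x)\le\Delta(x)+\sum_i\Delta(x+e_i)$. Say that $x$ \emph{cuts} $z$ if $x+\Lambda_1$ meets the box $z+\Lambda_{t_z}$ without containing it. If $x$ cuts no site, then $\Delta(x)=0$. If $x$ cuts $z$, then all boxes meeting $x+\Lambda_1$ belong to sites $w$ with $\|w-z\|_\infty\le1$, so $\Delta(x)\le2bJ_z^{1/\gamma}$. The set of $x$ that cut $z$ lies in $z+[-1,1]^d$ and has volume $(1+t_z)^d-(1-t_z)^d\le Ct_z$. Each site thus contributes at most $C\e$ to the integral of $\Delta$. Hence, $\Q[\xi]\le C\e$, with $C$ independent of $\e$. This is less than $a$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_powers}]
Theorem \ref{thm_critical} e) gives ``$\ge$'' in \eqref{ENT}. Conversely, let $h(\Q)$ and $\Q[\xi]$ be finite. By \eqref{entropy_ineq}, $\Q$ has finite intensity. Put a sample of $\Q$ on $\Lambda:=\Lambda_{\lfloor L\rfloor-1}$. Cut the rest of the torus into $O(L^{d-1})$ boxes with side lengths in $[1,2)$, and put $k+1$ independent uniform points into each, with $k:=1$ for contact distances. The resulting law satisfies $D(\nu_n)/n\to h(\Q)$.

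For $x\in\Lambda$, let $R(x)$ be its $k$-nearest neighbor distance, respectively its contact distance, in the entire sample of $\Q$. If $R(x)<\dist(x,\partial\Lambda)$, the nearest neighbors of $x$ are unchanged. These $x$ contribute at most $n\Q[\xi]$ to the mean of $nH_n$. For any other $x\in\Lambda$, the new distance is at most $R(x)+C$, and outside $\Lambda$ all such distances are at most $C$. Since $R^\alpha$ is at most twice the score at $x$, the function $(R+C)^\alpha$ is integrable with respect to the Palm measure of $\Q$, respectively with respect to $\Q$. By dominated convergence, the remaining contributions have mean $o(n)$. Thus, $\limsup_n\nu_n[H_n]\le\Q[\xi]$, and Lemma \ref{lem_test} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_rare} (sparse and dense)}\label{sec_rare}
We compute the Laplace transform of $H_n$. Nothing is assumed about the scores on the events $A_z$, so a lower bound has to avoid all of these events at once. This is done with the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, in the following form. Suppose that each of $N$ events is independent of the family of all others except at most $b$, and has probability at most $x(1-x)^b$ for some $x\in[0,1)$. Then, none of them occurs with probability at least $(1-x)^N$.

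\begin{lemma}[Laplace transform]\label{lem_laplace}
Under \eqref{LOC} and \eqref{LIM}, $\rho_n^{-1}\log\E[e^{-\theta\rho_nH_n}]\to-\Psi(\theta)$ for every $\theta>0$.
\end{lemma}

For the corollaries, we also need a criterion in terms of vertex scores.

\begin{lemma}[Rare and isolated contributions]\label{lem_poisson}
Let $S_z=\sum_{X\in\PP_n\cap W_z}\xi_n(X,\PP_n)$ and $r_n^d=o(n/\rho_n)$. Suppose that $\xi_n$ agrees with a translation-invariant vertex score $\xi_n'\in[0,\infty]$ except at certain \emph{exceptional} points. Suppose that both $\xi_n'(X,\PP_n)$ and the property of being exceptional are determined by $X$ and $\PP_n\cap B_{r_n}(X)$. Call $X$ \emph{relevant} if $\xi_n'(X,\PP_n)>0$, and assume the following.
\begin{itemize}
\item[(i)] The expected number of exceptional points in $W_z$ tends to $0$, uniformly in $z$.
\item[(ii)] For each $C$, the expected number of pairs of distinct relevant points within distance $Cr_n$ is $o(\rho_n)$.
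\item[(iii)] For a finite measure $\tau$ on $(0,\infty]$ and all bounded measurable $g$, the expected sum of $g(\xi_n'(X,\PP_n))$ over the relevant points is $\rho_n\int g\,\d\tau+o(\rho_n)$.
\end{itemize}
Then, \eqref{LOC} and \eqref{LIM} hold, and $\Psi$ is given by \eqref{compound}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_rare}]
The upper bound follows from Lemma \ref{lem_laplace} and Markov's inequality. For $a<\essinf Z$, we have $J(a)=\infty$, so let $a>\essinf Z$. The function $\Psi$ is concave and smooth on $(0,\infty)$, and $\Psi'(\theta)\downarrow\essinf Z$ as $\theta\to\infty$. Thus, $\theta_*:=\inf\{\theta>0\colon\Psi'(\theta)<a\}$ is finite.

Fix $\theta>\theta_*$ and tilt $\P$ by $e^{-\theta\rho_nH_n}$. Lemma \ref{lem_laplace} at parameters close to $\theta$ and Markov's inequality show that $H_n\to\Psi'(\theta)<a$ in probability under the tilted law. Undoing the tilt gives
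$$\liminf_{n\to\infty}\rho_n^{-1}\log\P(H_n<a)\ge-\big(\Psi(\theta)-\theta\Psi'(\theta)\big).$$
Moreover,
\begin{equation}\label{tilt_cost}
\Psi(\theta)-\theta\Psi'(\theta)\le J(a)+\theta(a-\Psi'(\theta)),
\end{equation}
and the last term tends to $0$ as $\theta\downarrow\theta_*$, because $\theta_*=0$ or $\Psi'(\theta_*)=a$. This proves the lower bound.

Under \eqref{compound}, the inequality $u\log u-u+1\ge1-e^{-\theta x}-\theta xu$ shows that the infimum in the statement is at least $J(a)$. The function $u(x)=e^{-\theta x}$ has cost $\Psi(\theta)-\theta\Psi'(\theta)$ and satisfies $\int xu\,\d\tau=\Psi'(\theta)$. For $a>0$, equality therefore follows from \eqref{tilt_cost}, also with a strict constraint. For $a=0$, take $u=0$, and for $a<0$, both sides are infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sparse}]
Assign the weight of each component to one of its points, namely the lexicographic minimum of a connected lift if the component has $k_0$ points. Let $\xi_n'$ equal $w(\vp/u_n)$ at this point of each component $\vp$ of size $k_0$, and $0$ at all other points. A point is exceptional if its component has more than $k_0$ points, or has $k_0$ points and comes within distance $u_n$ of $\partial\Lambda_L$. All of this is determined within distance $r_n:=k_0u_n$, and $r_n^d\rho_n/n=O(u_n^{dk_0})\to0$.

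By the Mecke equation, the expected number per unit volume of $j$-tuples of diameter at most $Cu_n$ is $O(u_n^{d(j-1)})$. With $j=k_0+1$ and $j=k_0$, the expectation in (i) is $O(u_n^d)+O(u_nq/L)\to0$. With $j=2k_0$, we obtain (ii). Finally, (iii) follows from the Mecke equation, since $k_0$ given points are isolated from $\PP_n$ with probability at least $\exp(-k_0\kappa_du_n^d)\to1$. So Lemma \ref{lem_poisson} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dense}]
Define $r_n$ by $\kappa_dr_n^d=2a_n$, so that $r_n^d\rho_n/n=O(a_n^ke^{-a_n})\to0$. Call $X$ exceptional if $R_k(X,\PP_n)>r_n$, and put $\xi_n':=0$ at such points. The expectation in (i) is $O(e^{-a_n})$. By the Mecke equation, the values $\kappa_dR_k(X,\PP_n)^d-a_n$ have the intensity
$$\rho_n(1+x/a_n)^{k-1}\frac{e^{-x}}{(k-1)!}\,\d x\qquad\text{on }[s_0,a_n].$$
Dominated convergence gives (iii).

For (ii), define $t$ by $\kappa_dt^d=a_n+s_0$. The open ball of radius $t$ around a relevant point contains at most $k-1$ other points. Insert two points $x,x'$ at distance $y$. The set $B_t(x')\setminus B_t(x)$ has volume at least $c_1t^{d-1}(y\wedge t)$, so it contains at most $k-1$ Poisson points with probability at most $C\exp(-c_2t^{d-1}(y\wedge t))$, where $c_1,c_2>0$. This event is independent of $\PP_n\cap B_t(x)$. If $y<t$ and $x$ is relevant, then $B_t(x)$ contains at most $k-2$ Poisson points, which has probability $O(a_n^{k-2}e^{-a_n})$. Integrating over $x$ and $x'$, these pairs contribute $O(\rho_n/a_n)$. The pairs with $t\le y\le Cr_n$ contribute $O(\rho_na_ne^{-c_2t^d})$. Both terms are $o(\rho_n)$, so Lemma \ref{lem_poisson} applies.
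\end{proof}

We conclude with the proofs of the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem_laplace}]
Let $m_n:=\E[e^{-\theta Z_0}]$, which converges to $e^{-\Psi(\theta)}>0$. Let $\P_\theta$ have the density $\prod_z(e^{-\theta Z_z}/m_n)$ with respect to $\P$. By \eqref{LOC},
$$\E[e^{-\theta\rho_nH_n}]\ge m_n^{q^d}\,\P_\theta\Big(\bigcap_zA_z^c\Big).$$
The cubes remain independent under $\P_\theta$. Hence, $\P_\theta(A_z)\le p_n':=m_n^{-3^d}p_n\to0$, and each $A_z$ is independent of the family of all others except at most $5^d$. The local lemma with $x=2p_n'$ gives $\P_\theta(\bigcap_zA_z^c)\ge(1-2p_n')^{q^d}=e^{-o(\rho_n)}$. As $q^d/\rho_n\to1$, this proves the lower bound.

For the upper bound, let $N:=\sum_z\one_{A_z}$. Color the cubes greedily with $5^d$ colors so that events of the same color are independent. H\"older's inequality gives $\E[e^{tN}]\le(1+p_ne^{5^dt})^{q^d}=e^{o(\rho_n)}$ for every $t>0$. Therefore, $\rho_n^{-1}\log\P(N>\delta\rho_n)\to-\infty$ for every $\delta>0$. Since $\rho_nH_n\ge\sum_z(Z_z\wedge K)-KN$ for every $K>0$,
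$$\limsup_{n\to\infty}\rho_n^{-1}\log\E[e^{-\theta\rho_nH_n}]\le\theta K\delta+\log\E[e^{-\theta(Z\wedge K)}].$$
We let $\delta\downarrow0$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_poisson}]
Let $W_z^\circ$ be the set of points of $W_z$ at distance more than $r_n$ from its boundary, and let $Z_z$ be the sum of $\xi_n'$ over $\PP_n\cap W_z^\circ$. Let $A_z$ be the event that $W_z$ contains an exceptional point or that $W_z\setminus W_z^\circ$ contains a relevant point. By (iii), the relevant points have intensity $O(\rho_n/n)$, while $W_z\setminus W_z^\circ$ has volume $o(n/\rho_n)$. Together with (i), this gives \eqref{LOC}.

Divide $W_0^\circ$ into congruent subcubes of side length in $[r_n,2r_n]$, and let $U_i$ be the sum of $\xi_n'$ over the subcube with index $i\in\Z^d$. With independent standard exponential variables $T_i$, put $E_i:=\{\theta U_i>T_i\}$. Then, $\E[e^{-\theta Z_0}]=\P(\bigcap_iE_i^c)$. The sum $\lambda_n:=\sum_i\P(E_i)$ differs from the expected sum of $1-e^{-\theta\xi_n'}$ over $\PP_n\cap W_0^\circ$ by at most the expected number of relevant pairs in a common subcube. By (ii), (iii) and translation invariance, $\lambda_n\to\int(1-e^{-\theta x})\tau(\d x)$.

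Each $E_i$ is independent of the family $\{E_j\colon\|i-j\|_\infty>2\}$. In this situation, the Chen--Stein bound \cite[Theorem 1]{AGG} reads
$$\Big|\P\Big(\bigcap_iE_i^c\Big)-e^{-\lambda_n}\Big|\le\sum_{\|i-j\|_\infty\le2}\P(E_i)\P(E_j)+\sum_{0<\|i-j\|_\infty\le2}\P(E_i\cap E_j).$$
The first sum is $O(r_n^d\rho_n/n)$, and the second tends to $0$ by (ii). Thus, the Laplace transforms of $Z_0$ converge as required, which gives \eqref{LIM} and \eqref{compound}.
\end{proof}

\end{document}
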